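# A short proof that linearly continuous maps with the Baire property are $F_\sigma$-measurable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Maslyuchenko proved that every BP-measurable linearly continuous map from a Baire cosmic vector space to a Tychonoff space is $F_\sigma$-measurable. We prove this by writing down the required $F_\sigma$ set and checking two inclusions. The proof uses no form of quasi-continuity, and it needs only the convergence $f(x+v/n)\to f(x)$.

## 1. The theorem and previous work

Topological vector spaces are real and Hausdorff, and $k,m,n$ denote positive integers. We use the terminology of [2].

- A space is *cosmic* if it is a continuous image of a separable metrizable space.
- A set $U\subset Y$ is *functionally open* if $U=\{\varphi>0\}$ for some continuous $\varphi:Y\to\mathbb R$.
- A map $f:X\to Y$ is *BP-measurable* if the preimage of every functionally open set has the Baire property. It is *$F_\sigma$-measurable* if every such preimage is $F_\sigma$.
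- A map is of the *first Baire class* if it is the pointwise limit of a sequence of continuous maps.
- A map on a vector space is *linearly continuous* if its restriction to every affine line is continuous.

Every linearly continuous map $f$ on $X$ satisfies
$$
f(x+v/n)\xrightarrow[n\to\infty]{} f(x)\qquad\text{for all }x,v\in X. \tag{$*$}
$$

**Theorem 1.** *Let $X$ be a Baire cosmic topological vector space, $Y$ a topological space, and $f:X\to Y$ a BP-measurable map satisfying $(*)$.*

*(a) The map $f$ is $F_\sigma$-measurable.*

*(b) If $Y$ is separable, metrizable, connected and locally path-connected, then $f$ is of the first Baire class.*

For linearly continuous $f$ and Tychonoff $Y$, this is the main theorem of Banakh and Maslyuchenko [2, Theorem 1.2]. Independently, Zajíček [9] proved that real linearly continuous functions with the Baire property on a Banach space are of the first Baire class. His theorem allows nonseparable spaces, but it does not cover the incomplete or non-normable spaces in Theorem 1. Both papers settle the case $X=\mathbb R^d$, which was a question of Ciesielski and Miller [3].

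The only earlier proof of the full theorem that I know is the one in [2]. It has four stages.

1. The space $X$ is second countable, by a theorem of Banakh and Hryniv [1].
2. The map $f$ is close to $f(x)$ on a dense $G_\delta$ subset of an open cone with vertex $x$ (Lemma 3.4).
3. A second application of this, at the other points of the cone, shows that $f$ is "conically quasi-continuous" (Lemmas 3.1 and 3.5).
4. Conically quasi-continuous maps are $F_\sigma$-measurable (Theorem 1.4). This is proved by contradiction, using sets that cannot be separated by $F_\sigma$ sets and intersections of cones with different vertices.

**What is new.** The contribution of this note is the proof. All four stages are replaced by the explicit formula (4) below and the verification of two inclusions. Part (a) is proved from the definitions. We never study $f$ on the meager set where it may behave badly, because for each fixed $x$ the sequence $x+v/n$ misses that set for all $v$ outside a meager set of directions.

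To pass from (a) to (b) we use, exactly as [2] does, the following general form of the Lebesgue–Hausdorff theorem. It does not involve linear continuity.

> **Fosgerau's theorem** [4, Theorem 1]. Every $F_\sigma$-measurable map from a metrizable space to a separable, metrizable, connected and locally path-connected space is of the first Baire class.

## 2. Proof of Theorem 1

Write $X$ as a continuous image of a space with a countable base, and let $\mathcal B$ be the countable family of those images of basic sets that are nonmeager in $X$. A nonempty open subset of $X$ is nonmeager and is a countable union of images of basic sets. Hence
$$
\text{every nonempty open subset of $X$ contains a member of }\mathcal B. \tag{1}
$$

**(a)** Let $\varphi:Y\to\mathbb R$ be continuous and put $g=\varphi\circ f$, so that $g$ satisfies $(*)$. We must show that $\{g>0\}$ is $F_\sigma$. It suffices to find, for each $r>0$, an $F_\sigma$ set $E_r$ with
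$$
\{g>r\}\subset E_r\subset\{g\ge r\}, \tag{2}
$$
since then $\{g>0\}=\bigcup_k E_{1/k}$.

The set $\{g>r\}$ has the Baire property, so there is a closed set $C$ such that $M=C\,\triangle\,\{g>r\}$ is meager. For $x\in X$ the set $M_x=\bigcup_n n(M-x)$ is meager, and
$$
x+v/n\in C\iff g(x+v/n)>r\qquad\text{for all $v\notin M_x$ and all $n$.} \tag{3}
$$
Consider the closed sets $K_x=\{v: x+v/n\in C\text{ for all }n\}$, and define
$$
E_r=\{x: B\subset K_x\text{ for some }B\in\mathcal B\}
=\bigcup_{B\in\mathcal B}\ \bigcap_{v\in B}\ \bigcap_{n}\ (C-v/n). \tag{4}
$$
This is a countable union of closed sets. We check (2).

*Suppose $g(x)>r$.* If $v\notin M_x$, then $(*)$ and (3) give an $m$ such that $x+v/n\in C$ for all $n\ge m$, and so $v/m\in K_x$. Thus
$$X=M_x\cup\bigcup_m mK_x .$$
Since $X$ is not meager, the closed set $K_x$ has nonempty interior. By (1), $x\in E_r$.

*Suppose $x\in E_r$.* Then $K_x$ is nonmeager, so we can choose $v\in K_x\setminus M_x$. By (3), $g(x+v/n)>r$ for all $n$. By $(*)$, $g(x)\ge r$. This proves (a).

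**(b)** By (a) and Fosgerau's theorem, it is enough to see that $X$ is metrizable. This is known [1], and it also follows quickly from (1). For $B\in\mathcal B$ the closure $\overline B$ has nonempty interior, so $\overline B-\overline B$ is a neighborhood of $0$. Given any neighborhood $W$ of $0$, choose a closed neighborhood $V$ of $0$ with $V-V\subset W$, and then $B\in\mathcal B$ with $B\subset V$. We get $\overline B-\overline B\subset W$. So $X$ has a countable neighborhood base at $0$, and it is metrizable by the Birkhoff–Kakutani theorem. $\blacksquare$

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Sources of the ideas

The points $x+v/n$ appear in the finite-dimensional proof of [2, §2], which integrates over $v$. Sorting the points $x$ by a countable family of sets of directions appears in [2, §4]. Formula (4) is in the spirit of the category quantifiers of Montgomery, Novikov and Vaught; see [5, §16] and [8]. The step showing that $K_x$ has interior is the familiar one from the Banach–Steinhaus theorem.

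### A weaker hypothesis

In Theorem 1 it suffices that, for each $x$, the convergence in $(*)$ holds for all $v$ outside a meager set, which may depend on $x$. Add this set to $M_x$ and leave the proof unchanged.

### Finite dimensions

Here the measurability hypothesis is automatic, so we recover [2, Theorem 1.1], also proved in [9].

**Corollary 2.** *Every linearly continuous $f:\mathbb R^d\to\mathbb R$ is of the first Baire class.*

*Proof.* By Theorem 1 it suffices to show that $f$ is Borel, a fact that goes back to Lebesgue [6]. This is clear for $d=1$. For $d>1$, each function $f(\cdot,t)$ on $\mathbb R^{d-1}$ is Borel by induction. Hence $f(x,t)=\lim_n f(x,\lfloor nt\rfloor/n)$ is a pointwise limit of Borel functions. $\blacksquare$

### Nonseparable complete spaces

The sets $M_x$ also give a short proof of Zajíček's theorem, with no need for a norm. I include it to cover the other known case, and do not claim that the argument differs essentially from that of [9].

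We use Baire's classical criterion (see [7, Theorem 2.12]): if a real function $f$ on a completely metrizable space is not of the first Baire class, then there are numbers $a<b$ and a nonempty closed set $P$ such that $P\cap\{f<a\}$ and $P\cap\{f>b\}$ are both dense in $P$.

**Proposition 3.** *Let $X$ be a completely metrizable topological vector space. Every BP-measurable $f:X\to\mathbb R$ satisfying $(*)$ is of the first Baire class.*

*Proof.* Suppose not, and take $a,b,P$ as above. Choose open sets $U,V$ that agree with $\{f<a\}$ and $\{f>b\}$, respectively, outside a meager set $M$. Put $M_x=\bigcup_n n(M-x)$.

If $x\in U$ and $v\notin M_x$, then $x+v/n\in U\setminus M$ for large $n$, so $f(x)\le a$ by $(*)$. Thus $f\le a$ on $U$, and likewise $f\ge b$ on $V$.

For each $m$, the set
$$G_m=\{(x,v)\in P\times X: x+v/n\in U\text{ for some }n\ge m\}$$
is open in $P\times X$. It is dense, because by $(*)$ it contains every pair $(x,v)$ with $x\in P$, $f(x)<a$ and $v\notin M_x$. Similarly, the sets $H_m$ defined with $V$ in place of $U$ are open and dense.

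Since $P\times X$ is completely metrizable, some pair $(x,v)$ lies in every $G_m$ and every $H_m$. Then $f(x+v/n)\le a$ for infinitely many $n$, and $f(x+v/n)\ge b$ for infinitely many $n$. This contradicts $(*)$. $\blacksquare$

## References

[1] T. Banakh and O. Hryniv, *Baire category properties of topological groups*, Visnyk Lviv Univ. Ser. Mech. Math. 86 (2018), 71–76.

[2] T. Banakh and O. Maslyuchenko, *Linearly continuous functions and $F_\sigma$-measurability*, Eur. J. Math. 6 (2020), 37–52. Numbering follows arXiv:1905.04575.

[3] K. C. Ciesielski and D. Miller, *A continuous tale on continuous and separately continuous functions*, Real Anal. Exchange 41 (2016), 19–54.

[4] M. Fosgerau, *When are Borel functions Baire functions?*, Fund. Math. 143 (1993), 137–152.

[5] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[6] H. Lebesgue, *Sur les fonctions représentables analytiquement*, J. Math. Pures Appl. (6) 1 (1905), 139–216.

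[7] J. Lukeš, J. Malý and L. Zajíček, *Fine Topology Methods in Real Analysis and Potential Theory*, Lecture Notes in Math. 1189, Springer, 1986.

[8] R. Vaught, *Invariant sets in topology and logic*, Fund. Math. 82 (1974), 269–294.

[9] L. Zajíček, *A remark on functions continuous on all lines*, Comment. Math. Univ. Carolin. 60 (2019), 211–218.
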